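# Characters and irreducible constituents of the operads of compatible Lie brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko and Khoroshkin computed the $SL_2\times S_n$-characters of the operad of two compatible Lie brackets and of the bihamiltonian operad. We give an explicit character formula for any number $k\ge2$ of brackets. In the Lie case it covers the larger group $GL_k\times S_{n+1}$. We also give a subtraction-free decomposition of these modules. Finally, we determine exactly which irreducible $GL_k\times S_n$-modules occur in the Lie case, extending Klyachko's theorem. The $S_{n+1}$-formula, the decomposition and the list of constituents are new already for two brackets.

## 1. Introduction

The ground field $\Bbbk$ has characteristic zero. Let $V$ have basis $v_1,\dots,v_k$. A *$V$-Lie algebra* is a vector space with Lie brackets $[\,,]_v$ depending linearly on $v\in V$. Equivalently, it has $k$ compatible brackets $[\,,]_i=[\,,]_{v_i}$. We call $i$ the *colour* of the bracket. A *$V$-Poisson algebra* also has a commutative associative product for which every bracket satisfies the Leibniz rule.

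Let $\mathcal L(n)$ and $\mathcal P(n)$ be the multilinear parts of the free algebras of these two kinds on $n$ generators. They are $GL(V)\times S_n$-modules. Write
$$\mathcal L(n)=\bigoplus_{\mu\vdash n-1,\ \lambda\vdash n}\bigl(S_\mu V\otimes S^\lambda\bigr)^{\oplus m(\mu,\lambda)},$$
where $S_\mu$ is a Schur functor and $S^\lambda$ is a Specht module, of dimension $f^\lambda$. Since $\mathcal L(n)$ is a polynomial functor of $V$, the numbers $m(\mu,\lambda)$ do not depend on $k$.

Let $x=(x_1,\dots,x_k)$ be the eigenvalues of $g\in GL(V)$, and put $x^s=(x_1^s,\dots,x_k^s)$. If $\sigma$ has $n_s$ cycles of length $s$, put $p_\sigma=\prod_s p_s^{n_s}$. Set
$$F=\sum_{n\ge1}\frac1{n!}\sum_{\sigma\in S_n}\operatorname{tr}\bigl((g,\sigma)\mid\mathcal L(n)\bigr)\,p_\sigma .$$
Let $\psi_s$ be the substitution $x_i\mapsto x_i^s$, $p_j\mapsto p_{sj}$. Plethysm is defined by $p_s[G]=\psi_sG$, and $\operatorname{Exp}(G)=\exp\sum_s\psi_sG/s$. As usual, $h_m$ and $e_m$ are the complete and elementary symmetric functions, and $h_{-1}=0$.

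### Previously known results

**One bracket.** Here $\mathcal L(n)=\mathrm{Lie}(n)$, whose character is due to Brandt [B]. We use two classical theorems, both for $n\ge2$.

* Klyachko [K]: $S^\lambda$ occurs in $\mathrm{Lie}(n)$ unless $\lambda$ is $(n)$, $(2,2)$, $(2,2,2)$, or $(1^n)$ with $n\ge3$.
* Kraśkiewicz and Weyman [KW]: its multiplicity is the number of standard tableaux of shape $\lambda$ with major index $\equiv1\pmod n$.

**Two brackets.** The main theorem of Dotsenko and Khoroshkin [DK1] gives product formulas for the characters of $\mathcal L(n)$ and $\mathcal P(n)$. They also find the multiplicities when $\lambda\in\{(n),(n-1,1)\}$ or $\mu\in\{(n-1),(n-2,1)\}$. A gap in their Koszulness proof was noted in [Str] and repaired, for all $k$, in [DK2]. Bases and poset models are given in [Liu, GW].

**Any number of brackets.** González D'León [G] found bases and dimension formulas, and described $F$ implicitly as a plethystic inverse:
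$$\sum_{m\ge1}(-1)^{m-1}h_{m-1}(x)\,e_m[F]=p_1. \tag{1}$$
This equation determines $F$ degree by degree. To my knowledge it is the best available description of the character for $k\ge3$. Because of its signs, it does not show which irreducibles occur.

### New result A: character values

Let $k\ge2$, $q=x_1$, $t=x_2$, and
$$A_i(x)=\frac{x_i^{k-2}}{\prod_{j\ne i}(x_i-x_j)},\qquad \beta_i(x)=A_i(x)-\frac{\delta_{i1}-\delta_{i2}}{q-t}.$$
Let $w=(w_1,w_2,\dots)$ be indeterminates and let $\operatorname{mob}$ be the Möbius function. For $\sigma\in S_n$ and an array $a=(a_{s,i})_{s\ge1,\,1\le i\le k}$ of nonnegative integers, put
$$N_s=n_s+\sum_i a_{s,i},\qquad W_d=w_d+\sum_{l\mid d}l\Bigl(N_lq^d-\sum_i a_{l,i}x_i^d\Bigr),$$
$$\alpha_s=\sum_{d\mid s}\operatorname{mob}(s/d)\,\frac{q^s-t^s}{q^d-t^d}\,W_d,\qquad \gamma_s=\alpha_s-s\Bigl(N_sq^s-\sum_i a_{s,i}x_i^s\Bigr).$$
Summing over the finitely many arrays with $\sum_{s,i}s\,a_{s,i}\le n-1$, define
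$$X_\sigma(w)=\sum_a\ \prod_{s,i}\frac{\bigl(\beta_i(x^s)/s\bigr)^{a_{s,i}}}{a_{s,i}!}\ \prod_{s:\,N_s>0}\Bigl(\gamma_s\prod_{j=1}^{N_s-1}\bigl(\alpha_s-js(q^s-t^s)\bigr)\Bigr). \tag{2}$$

**Theorem A.** *Let $k\ge 2$ and $n\ge1$. The following are identities of rational functions in $x$.*

1. *The trace of $(g,\sigma)$ on $\mathcal P(n)$ is $X_\sigma(1,1,\dots)$. On the span of products of $r$ Lie monomials, the trace is the coefficient of $\theta^r$ in $X_\sigma(\theta,\theta^2,\dots)$. The case $r=1$ gives $\mathcal L(n)$.*
2. *Let $S_{n+1}$ act on $\mathcal L(n)$ by the cyclic operad structure that corresponds to symmetric bilinear forms invariant under all brackets. If $\sigma\in S_{n+1}$ has no fixed point, the trace of $(g,\sigma)$ is*
$$-\sum_{i=1}^k \frac{A_i(x)}{x_i}\,X_\sigma(-x_i,-x_i^2,\dots).$$
*For $k=2$ this equals $(qt)^{-1}X_\sigma(-q,-q^2,\dots)$.*

Elements of $S_{n+1}$ with a fixed point are conjugate into $S_n$, so part 1 covers them.

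For $k=2$ both $\beta_i$ vanish, and (2) reduces to the single product with $a=0$. At $t=q^{-1}$, part 1 is then the main theorem of [DK1], in our notation and normalisation. Part 2 shows that a product formula holds on all of $S_{n+1}$.

For $k\ge3$ such a factorisation is impossible. Already the trace of $g$ on $\mathcal L(3)$ is $2e_1(x)^2+e_2(x)$, a quadratic form of rank $k$.

### New result B: a decomposition without signs

A *shape* is an unlabelled, nonplanar, rooted binary tree. Fix a total order on shapes in which trees with fewer leaves come first.

Given a shape $\tau$ other than the leaf $\bullet$, start at the root and move to the larger child until the two children are equal. This writes $\tau$ uniquely as
$$\tau=(\tau_1,(\tau_2,\dots,(\tau_r,\tau_{r+1})\dots)),\qquad \tau_r=\tau_{r+1}.$$
A *run* is a maximal interval $J\subseteq\{1,\dots,r+1\}$ on which $\tau_j$ has a constant value $\tau_J$. A set $D\subseteq\{1,\dots,r\}$ is *admissible* if it contains $r$, contains every $j$ with $\tau_j<\tau_{j+1}$, and contains no $j$ with $\tau_j>\tau_{j+1}$. We attach two symmetric functions to these data.

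* $e_D(x)$ is the sum of $x_{i_1}\cdots x_{i_r}$ over sequences with $i_j>i_{j+1}$ for all $j\in D\setminus\{r\}$. It is a product of elementary symmetric functions.
* $\rho_{J,D}$ enumerates words $(c_j)_{j\in J}$ such that, whenever $j,j+1\in J$, we have $c_j<c_{j+1}$ exactly when $j\in D$. It is a ribbon skew Schur function.

Define recursively
$$H_\bullet=p_1,\qquad H_\tau=\sum_{D\text{ admissible}}e_D(x)\prod_{\text{runs }J}\rho_{J,D}[H_{\tau_J}]. \tag{3}$$

**Theorem B.**

1. *For every $k$ we have $F=\sum_\tau H_\tau$. The corresponding series for $\mathcal P$ is $\prod_\tau\operatorname{Exp}(H_\tau)$, with the constant term omitted.*
2. *Let $k=2$, and let $\ell_j$ be the Frobenius characteristic of $\mathrm{Lie}(j)$. Then*
$$F=\sum_{j\ge1}h_{j-1}(q,t)\,\ell_j[Y],\qquad\text{where}\qquad Y=p_1\operatorname{Exp}\Bigl(qt\sum_{j\ge2}h_{j-2}(q,t)\,\ell_j[Y]\Bigr).$$

These formulas use only direct sums, tensor products and Schur functors. Every term is therefore the character of an actual $GL(V)\times S_n$-module, and by semisimplicity the formulas are module decompositions.

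For example, the two shapes with four leaves give the degree 4 part of $F$:
$$\Bigl(e_1(x)^3s_{31}+e_1(x)e_2(x)(s_{22}+2s_{211})+e_3(x)s_{1111}\Bigr)+e_1(x)\,s_{11}\bigl[e_1(x)s_{11}\bigr].$$

### New result C: the irreducible constituents

For a standard tableau $S$ with $n-1$ cells, let $j(S)$ be its smallest entry outside the first row, or $n$ if it has only one row. For a standard tableau $T$, let $\operatorname{maj}_j(T)$ be the sum of those $i<j$ for which $i+1$ lies in a lower row than $i$.

**Theorem C.** *Let $n\ge2$, $\mu\vdash n-1$ and $\lambda\vdash n$.*

1. *Consider the map $V\otimes\operatorname{Ind}_{S_{n-1}}^{S_n}\mathcal L(n-1)\to\mathcal L(n)$ given by bracketing with the missing generator. As a $GL(V)$-module, its kernel is a sum of copies of $S^{n-1}V$.*
2. *In the span of the left-normed monomials, the multiplicity of $S_\mu V\otimes S^\lambda$ is the number of pairs $(S,T)$ of standard tableaux of shapes $\mu,\lambda$ with*
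$$\operatorname{maj}_{j(S)}(T)\equiv1\pmod{j(S)}.$$
3. *We have $m(\mu,\lambda)=0$ in exactly the following cases:*
   * $\lambda=(n)$;
   * *$\mu=(n-1)$, and $\lambda$ is $(2,2)$, $(2,2,2)$, or $(1^n)$ with $n\ge3$.*
4. *If $\mu$ and $\lambda$ both have at least two rows, then*
$$\frac{f^\mu f^\lambda}{(n-1)(n-2)}\le m(\mu,\lambda)\le 4^nf^\mu f^\lambda .$$

The tableau rule in part 2 concerns a submodule. For the full multiplicities, our exact positive formula is Theorem B, which involves plethysm.

## 2. Proof of Theorem A

We use the change of variables and the residue computation of [DK1]. Lagrange inversion for cycle index series goes back to Labelle [La]. The additional idea is to treat the extra brackets as a perturbation whose expansion terminates in each degree.

Let $L$ be a free $V$-Lie algebra. Each bracket extends uniquely to a Poisson bracket on $\operatorname{Sym}L$, and the extension is linear in $v$. By its universal property, $\operatorname{Sym}^{\ge1}L$ is the free $V$-Poisson algebra. So part 1 follows from the identity
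$$\exp\Bigl(\sum_s\frac{w_sy_s}{s}\Bigr)=1+\sum_{n\ge1}\frac1{n!}\sum_{\sigma\in S_n}X_\sigma(w)\,p_\sigma,\qquad y_s=\psi_sF. \tag{4}$$

**Lemma 1.** *Let $u$ be the power series in $B_0,\dots,B_k$ without constant term that satisfies*
$$\frac{e^{-tu}-e^{-qu}}{q-t}=B_0+\sum_{i=1}^kB_ie^{-x_iu}.$$
*For $N=a_0+\dots+a_k\ge1$, the coefficient of $\prod_{i=0}^k B_i^{a_i}/a_i!$ in $e^{cu}$ is*
$$c\prod_{j=1}^{N-1}\Bigl(c+Nq-\sum_{i\ge1}a_ix_i-j(q-t)\Bigr).$$

*Proof.* Put $b=q-t$. By Lagrange inversion, the part of $e^{cu}$ of degree $N$ in the $B_i$ is
$$\frac cN\operatorname{Res}\ e^{(c+Nq)u}\Bigl(B_0+\sum_{i\ge1}B_ie^{-x_iu}\Bigr)^N\frac{b^N\,du}{(e^{bu}-1)^N}.$$
Taking $e^{bu}-1$ as the variable gives
$$\operatorname{Res}\frac{b^Ne^{\eta u}\,du}{(e^{bu}-1)^N}=b^{N-1}\binom{\eta/b-1}{N-1}=\frac{\prod_{j=1}^{N-1}(\eta-jb)}{(N-1)!}.$$
Now apply the multinomial theorem. ∎

**Step 1: a perturbed system.** Partial fractions give, for all $m\ge0$,
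$$h_{m-1}(x)=\sum_iA_ix_i^m=\frac{q^m-t^m}{q-t}+\sum_i\beta_ix_i^m. \tag{5}$$
The cases $m=0,1$ show that $\sum\beta_i=\sum\beta_ix_i=0$. Put
$$E_{s,i}=\exp\Bigl(-s\sum_{d:\,s\mid d}\frac{x_i^dy_d}{d}\Bigr).$$
When $y_d=\psi_dF$, this is $\psi_s\sum_{m\ge0}(-x_i)^me_m[F]$. Hence applying $\psi_s$ to (1) gives the case $\varepsilon=1$ of the system
$$\frac{E_{s,2}-E_{s,1}}{q^s-t^s}=p_s+\varepsilon^s\sum_i\beta_i(x^s)E_{s,i}\qquad(s\ge1). \tag{6}$$

Now treat $\varepsilon$ as an indeterminate and the $y_s$ as unknowns. Give $y_s$ and $p_s$ weight $s$. By the two vanishing sums above, (6) expresses $y_s-p_s$ as a series of monomials in the $y_d$ of weight at least $2s$, with coefficients of degree at most $s$ in $\varepsilon$.

We seek a solution with $y_s=p_s+{}$terms of higher weight. Let $y_s^{(r)}$ be its component of weight $s+r$. For $r\ge1$, the system expresses $y_s^{(r)}$ through products $\prod_j y_{d_j}^{(r_j)}$ with $\sum r_j\le r-s$. By induction on $r$, the solution exists, is unique, and satisfies $\deg_\varepsilon y_s^{(r)}\le r$.

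Consequently, for $n\ge1$, the weight $n$ part of $\exp\sum_s w_sy_s/s$ has degree at most $n-1$ in $\varepsilon$. We may therefore expand it in powers of $\varepsilon$, discard the powers above $n-1$, and set $\varepsilon=1$.

**Step 2: a change of variables.** Put
$$u_s=\frac{s}{q^s-t^s}\sum_{d:\,s\mid d}\frac{(q^d-t^d)\,y_d}{d}.$$
For any sequence $(c_d)$, Möbius inversion gives
$$\sum_d\frac{c_dy_d}{d}=\sum_s\frac{\hat c_su_s}{s},\qquad \hat c_s=\sum_{d\mid s}\operatorname{mob}(s/d)\frac{q^s-t^s}{q^d-t^d}\,c_d. \tag{7}$$
Thus $E_{s,i}=\exp(-x_i^su_s-\Lambda_{s,i})$, where $\Lambda_{s,i}$ is linear in $u_{2s},u_{3s},\dots$. The definition of $u_s$ gives $\Lambda_{s,1}=\Lambda_{s,2}$.

Multiplying (6) by $e^{\Lambda_{s,1}}$ produces the equation of Lemma 1 for $u_s$, with $x$ replaced by $x^s$ and
$$B_0=p_se^{\Lambda_{s,1}},\qquad B_i=\varepsilon^s\beta_i(x^s)\,e^{\Lambda_{s,1}-\Lambda_{s,i}}.$$

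**Step 3: elimination.** Start from $\exp\sum_s\hat w_su_s/s$ and use Lemma 1 to eliminate $u_1,u_2,\dots$ in turn. At stage $s$, call the exponents of $B_0,B_1,\dots,B_k$ respectively $n_s,a_{s,1},\dots,a_{s,k}$. This stage multiplies the remaining exponential by $\exp(N_s\Lambda_{s,1}-\sum_ia_{s,i}\Lambda_{s,i})$.

By induction and (7), the exponential present just before stage $s$ is $\exp\sum_{j\ge s}\hat c_ju_j/j$, where
$$c_d=w_d+\sum_{l\mid d,\ l<s}l\Bigl(N_lq^d-\sum_ia_{l,i}x_i^d\Bigr).$$
In particular $\hat c_s=\gamma_s$. Apply Lemma 1 with $c=\gamma_s/s$. Apart from the exponential, stage $s$ contributes $1$ if $N_s=0$, and otherwise contributes
$$\frac{p_s^{n_s}}{n_s!}\ \prod_i\frac{(\varepsilon^s\beta_i(x^s))^{a_{s,i}}}{a_{s,i}!}\cdot\frac{\gamma_s}{s^{N_s}}\prod_{j=1}^{N_s-1}\bigl(\alpha_s-js(q^s-t^s)\bigr).$$

The process converges because $u_s$ has no terms of weight below $s$. Multiply the coefficient of $p_\sigma$ by the centraliser order $\prod_s s^{n_s}n_s!$ and apply Step 1. The result is (2). This proves (4), and hence part 1.

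**Step 4: the action of $S_{n+1}$.** The operad $\mathcal L$ is Koszul [DK2, G]. Its Koszul dual has components $S^{m-1}V^*$, with composition given by multiplication. This dual is a cyclic operad, with $S_{m+1}$ acting trivially.

The cobar complex of a cyclic operad, with the usual sign twist, is a complex of cyclic operads [GK]. Thus $\mathcal L(n)$ has a $GL(V)\times S_{n+1}$-equivariant resolution by decorated unrooted trees with $n+1$ labelled leaves. A vertex of valence $m\ge3$ carries $S^{m-2}V\otimes\mathrm{sgn}_m$ in homological degree $m-3$.

For each tree $T$, its augmented cellular chain complex $0\to C_1(T)\to C_0(T)\to\Bbbk\to0$ is exact. Tensor it with the decorations, sum over $T$, and take equivariant Euler characteristics. Rooted trees have Euler characteristic $F$. So the contributions are:

* $p_1F$ from a marked leaf;
* $(-1)^{m-3}h_{m-2}(x)e_m[F]$ from a marked vertex of valence $m$;
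* $e_2[F]$ from $C_1$, since reversing an edge changes its sign.

The character series of the $S_{n+1}$-modules is the first two contributions minus the third:
$$p_1F-\sum_{m\ge2}(-1)^mh_{m-2}(x)e_m[F]=p_1F-\sum_i\frac{A_i}{x_i}E_{1,i}+\text{constant}.$$
The equality uses (5). The term $p_1F$ contributes nothing on permutations without fixed points. Formula (4) with $w_d=-x_i^d$ evaluates $E_{1,i}$, which gives the stated trace.

For $k=2$, equation (6) says that $E_{1,1}$ and $E_{1,2}$ agree in weights at least $2$. Also $-A_1/q-A_2/t=1/(qt)$. This proves part 2. ∎

## 3. Proof of Theorem B

We use a coloured version of M. Hall's basis. For one bracket, Hall-type bases have been used to obtain module decompositions; see [R, Stö]. The cancellation below is of the kind used in inversion theorems for trees [Dr].

Fix letters $z_1,\dots,z_M$. We define *Hall trees* by induction on the number of leaves. They are ordered first by shape, and arbitrarily within each shape.

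Letters are Hall trees. An expression $[a,b]_i$ is a Hall tree if $a<b$ are Hall trees and one of the following holds:

* $b$ is a letter;
* $b=[c,d]_j$, and $a\ge c$ or $i>j$.

The weight of a tree is the product of its letters and of a factor $x_i$ for each bracket of colour $i$. Let $H$ be the sum of the weights of all Hall trees.

**Lemma 2.** *$H$ is the specialisation of $F$ at $p_s=z_1^s+\dots+z_M^s$.*

*Proof.* The series $h_{m-1}(x)e_m[H]$ enumerates the set $\Omega_m$ of tuples
$$(i_1\le\dots\le i_{m-1};\ a_1<\dots<a_m)$$
of colours and Hall trees. For $m\ge2$, call a tuple *mergeable* if $[a_{m-1},a_m]_{i_{m-1}}$ is a Hall tree. To merge it, replace the last two trees by this bracket and delete $i_{m-1}$. The result lies in $\Omega_{m-1}$ and has the same weight.

For $m\ge3$, the result is not mergeable, because $a_{m-2}<a_{m-1}$ and $i_{m-2}\le i_{m-1}$. Conversely, a nonmergeable element of $\Omega_{m-1}$ has last tree $[c,d]_j$ with $a_{m-2}<c$ and $i_{m-2}\le j$. It therefore comes from exactly one mergeable tuple.

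For $m=2$, merging is a bijection onto the Hall trees that are not letters. Hence
$$\sum_{m\ge1}(-1)^{m-1}h_{m-1}(x)e_m[H]=z_1+\dots+z_M.$$
This is the specialisation of (1), and it determines $H$ degree by degree. ∎

**Proof of part 1.** The Hall trees of shape $\tau\ne\bullet$ are exactly the expressions
$$[a_1,[a_2,\dots[a_r,a_{r+1}]_{i_r}\dots]_{i_2}]_{i_1}$$
in which $a_j$ is a Hall tree of shape $\tau_j$, $a_r<a_{r+1}$, and
$$a_j<a_{j+1}\ \Longrightarrow\ i_j>i_{j+1}\qquad(1\le j<r).$$
Indeed, at the first $r-1$ displayed brackets, the two arguments are already correctly ordered by shape. At the last bracket the additional Hall condition is automatic, since a proper subtree of $a_{r+1}$ has fewer leaves than $a_r$.

Group these expressions by the set $D=\{j:a_j<a_{j+1}\}$, which is admissible. For fixed $D$, the colours contribute $e_D(x)$. Comparisons between different runs are decided by shape, so the runs are independent. By induction on the number of leaves, the run $J$ contributes $\rho_{J,D}[H_{\tau_J}]$.

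Thus (3) enumerates the Hall trees of shape $\tau$. Since $M$ is arbitrary, Lemma 2 gives $F=\sum_\tau H_\tau$. The statement for $\mathcal P$ follows because its series is $\operatorname{Exp}(F)-1$. ∎

**Proof of part 2.** The equation for $Y$ determines it degree by degree. Put
$$G=\sum_{j\ge1}h_{j-1}(q,t)\ell_j[Y],\qquad Q=qt\sum_{j\ge2}h_{j-2}(q,t)\ell_j[Y].$$
Since $qh_{j-1}(q,t)=q^j+qt\,h_{j-2}(q,t)$, we have $qG=Q+\sum_j\ell_j[qY]$.

The Poincaré–Birkhoff–Witt theorem gives $\operatorname{Exp}(-\sum_j\ell_j)=1-p_1$. Therefore
$$\operatorname{Exp}(-qG)=(1-qY)\operatorname{Exp}(-Q),$$
and the same holds with $t$ in place of $q$. Subtracting,
$$\operatorname{Exp}(-tG)-\operatorname{Exp}(-qG)=(q-t)\,Y\operatorname{Exp}(-Q)=(q-t)p_1 .$$
This is equation (1) for $k=2$, so $G=F$. ∎

## 4. Proof of Theorem C

For a finite set $I$, let $\mathcal L(I)$ be the multilinear part on generators $z_i$, $i\in I$. We study the kernel $K(I)$ of
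$$\partial_I:\bigoplus_{j\in I}\mathcal L(I\setminus j)\otimes V\longrightarrow\mathcal L(I),\qquad f\otimes v\longmapsto[f,z_j]_v\quad\text{on the $j$-th summand}.$$

### 4.1. Writing elements as words

We use González D'León's *coloured comb basis* [G]. For any total order on $I$, the multilinear monomials satisfying both of the following conditions at every bracket $[a,b]_c$ form a basis of $\mathcal L(I)$:

* the smallest generator of $[a,b]_c$ lies in $a$;
* $b$ is a generator, or its outermost colour is less than $c$.

Call these monomials *combs*.

Fix $i\in I$ and order $I$ with $i$ first. Let $R_v(b)$ be the operator $a\mapsto[a,b]_v$, written on the right, and put $R_c=R_{v_c}$. Call $R_c(b)$ a *symbol* if $b$ is a comb on a subset of $I\setminus i$, and $b$ is either a generator or has outermost colour less than $c$. That subset is the *support* of the symbol. The symbol is *short* if $b$ is a generator.

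The comb basis consists exactly of the elements $z_i\,s_1\cdots s_r$, where the $s_l$ are symbols whose supports partition $I\setminus i$. We thereby regard elements of $\mathcal L(I)$ as noncommutative polynomials in the symbols. This is a multilinear form of the freeness of enveloping algebras studied in [DU].

Let $C_i(I)$ be the span of the words in short symbols. It is the span of the left-normed monomials beginning with $z_i$, so it does not depend on the chosen order. As a $GL(V)$-module,
$$C_i(I)\cong V^{\otimes(|I|-1)}\otimes\Bbbk\{\text{orderings of }I\setminus i\}. \tag{8}$$

**Lemma 3.** *For $f\in\mathcal L(I\setminus i)$, the element $[z_i,f]_c$ is a Lie polynomial in the symbols.*

*Proof.* We prove the following for every nonempty $J\subseteq I\setminus i$ and $f\in\mathcal L(J)$: the operator $R_c(f)$ is a linear combination of Lie monomials in symbols whose supports partition $J$. Use induction on $|J|$ and, for fixed $J$, descending induction on $c$.

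We may assume that $f$ is a comb. If $R_c(f)$ is not a symbol, then $f=[a,b]_d$ with $d\ge c$. The polarised Jacobi identity gives
$$R_c([a,b]_d)+R_d([a,b]_c)=[R_c(a),R_d(b)]+[R_d(a),R_c(b)].$$
The right side has the required form by induction on $|J|$. If $d=c$, divide by $2$. If $d>c$, the second term on the left has the required form by descending induction. ∎

**Lemma 4.** *Let $\kappa=(\kappa_j)_{j\in I}\in K(I)$ and $i\in I$. Put*
$$U_i=-\partial_I\kappa_i=\sum_{j\ne i}\partial_I\kappa_j.$$
*Then $U_i$ is a Lie polynomial in short symbols. For every $j\ne i$, the element $\kappa_j$ is determined by $U_i$ and lies in $C_i(I\setminus j)\otimes V$.*

*Proof.* By Lemma 3, $U_i$ is a Lie polynomial. For $j\ne i$, the map $\partial_I$ on the $j$-th summand appends a short symbol $R_c(z_j)$ to each word. Hence every word of $U_i$ ends in a short symbol, and $\kappa_j$ can be read off from the words ending in the symbols $R_c(z_j)$.

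No word repeats a symbol, so each multihomogeneous component of $U_i$ is a multilinear Lie polynomial.

A nonzero multilinear Lie polynomial contains a word ending in any prescribed one of its letters $s$. To see this, write it as a combination of brackets $[s_1,[s_2,\dots,[s_r,s]\dots]]$. The only word of this bracket that ends in $s$ is $s_1s_2\cdots s_rs$, so no cancellation among such words is possible.

It follows that $U_i$ involves only short symbols. The same is then true of each $\kappa_j$ with $j\ne i$. ∎

### 4.2. Proof of part 1

We use induction on $n=|I|$. For $n=2$, the source of $\partial_I$ is $V\oplus V$. For $n=3$, the source is the multilinear part of the free algebra whose brackets are only required to be skew-symmetric. The kernel is spanned by the Jacobi expressions of the brackets $[\,,]_v$, so it is a quotient of $S^2V$.

Let $n\ge4$ and $\kappa\in K(I)$. Fix $j\in I$ and put $J=I\setminus j$. Lemma 4 applies to *every* $i\in J$, so
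$$\kappa_j\in\Delta(J)\otimes V,\qquad\text{where }\Delta(J)=\bigcap_{i\in J}C_i(J).$$

We claim that $\Delta(J)$ is a sum of copies of $S^{n-2}V$. Let $f$ lie in an isotypic component of $\Delta(J)$ of another type $\nu$. For each $i\in J$, the space $C_i(J)$ is contained in the image under $\partial_J$ of the summands other than the $i$-th. So $f$ has a preimage of type $\nu$ whose $i$-th coordinate is zero. By induction, $\partial_J$ is injective on the component of type $\nu$. All these preimages therefore coincide, so they are zero and $f=0$. This proves the claim.

Now fix $i\in I$. The $S^{n-2}V$-isotypic component of $V^{\otimes(n-2)}$ consists of the symmetric tensors. Apply the claim to every $j\ne i$ and use (8). It follows that $U_i$ is symmetric in the first $n-2$ of its $n-1$ tensor factors $V$.

Reversing all words multiplies a homogeneous Lie polynomial by a sign. Hence $U_i$ is also symmetric in the last $n-2$ factors. Since $n\ge4$, these two sets of positions overlap, and their permutations generate $S_{n-1}$. Thus $U_i$ is symmetric in all factors $V$.

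By Lemma 4, the $GL(V)$-equivariant map $\kappa\mapsto(U_i)_{i\in I}$ is injective. So $K(I)$ embeds in a sum of copies of $S^{n-1}V$. ∎

### 4.3. Proof of parts 2–4

Write the span of the left-normed monomials as $\bigoplus_\mu S_\mu V\otimes\mathcal N_\mu$. It is the image of $V\otimes\operatorname{Ind}$ of the corresponding span in degree $n-1$.

Taking $\dim V=1$ shows that $\mathcal N_{(n-1)}=\mathrm{Lie}(n)$. If $\mu$ has at least two rows, part 1 and the Pieri rule give
$$\mathcal N_\mu\cong\bigoplus_{\nu}\operatorname{Ind}_{S_{n-1}}^{S_n}\mathcal N_\nu,$$
where $\nu$ runs over the partitions obtained by removing one cell from $\mu$.

Iterate until a single row remains. The possible sequences of removals correspond to the standard tableaux $S$ of shape $\mu$, and the remaining row has $j(S)-1$ cells. Therefore
$$\mathcal N_\mu\cong\bigoplus_{S}\operatorname{Ind}_{S_{j(S)}}^{S_n}\mathrm{Lie}(j(S)).$$
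The Kraśkiewicz–Weyman theorem and the branching rule now give part 2.

Suppose that $\mu$ and $\lambda$ both have at least two rows. Every pair $(S,T)$ in which both tableaux have $2$ below $1$ is counted in part 2. Hence
$$m(\mu,\lambda)\ge f^{\mu/(1,1)}f^{\lambda/(1,1)}.$$
Here $f^{\lambda/(1,1)}$, the number of such tableaux $T$, is the codimension of the fixed space of a transposition in $S^\lambda$. The $n-1$ adjacent transpositions have no common nonzero fixed vector in $S^\lambda$. So $f^{\lambda/(1,1)}\ge f^\lambda/(n-1)$, and likewise $f^{\mu/(1,1)}\ge f^\mu/(n-2)$. This is the lower bound in part 4.

For the upper bound, there are fewer than $4^n$ bracketings of $n$ factors. The monomials with a given bracketing span a quotient of $V^{\otimes(n-1)}\otimes\Bbbk S_n$. The latter module contains $S_\mu V\otimes S^\lambda$ exactly $f^\mu f^\lambda$ times. This proves part 4.

Part 4 settles part 3 unless one of the partitions has a single row. The free $V$-Lie algebra on one generator is one-dimensional, so $\lambda=(n)$ never occurs. Taking $\dim V=1$ shows that $m((n-1),\lambda)$ is the multiplicity of $S^\lambda$ in $\mathrm{Lie}(n)$. Klyachko's theorem then gives the remaining exceptions. ∎
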